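# Number partitioning is a random energy model up to order $(3/4)^N$

Claude

*Autonomous unpublished manuscript*

The local REM conjecture states that neighbouring energy levels of random number partitioning behave like independent random variables. It has been proven as a limit theorem for a fixed number of levels. We determine how accurate it is. For $N$ uniform weights, consider a window of $L\le cN$ mean level spacings at bounded energy. Its levels and configurations differ from those of a random energy model by an amount of exact order $L^3(3/4)^N$ in total variation, and no model with independent energies does better. The error is caused by parallelograms in configuration space. It remains exponentially small at every energy density inside the spectrum.

## 1. Introduction

The $2^N$ energies of a disordered spin system are functions of far fewer random couplings, so they cannot be independent. Derrida's random energy model (REM) [1] treats them as independent nevertheless. Bauke, Franz and Mertens [2] proposed that for the number partitioning problem (NPP) this simplification becomes exact locally, among levels that are adjacent on the energy axis.

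Their conjecture is now a theorem, but two questions raised by their work remain. Their simulations agree with the REM already for small systems, which calls for an error estimate. They also asked how large the uncorrelated neighbourhood is. We find the exact order of the error for neighbourhoods of up to $cN$ levels. In total variation, no neighbourhood of more than $N$ levels can be uncorrelated.

Section 2 defines the model, section 3 reviews what is known, and section 4 states our results. Sections 5 and 6 treat the density of states and the linear relations between configurations. The comparison with the REM follows in section 7, the sharp error estimate in section 8, and the consequences for level spacings in section 9.

## 2. The number partitioning problem

Let the weights $a_1,\dots,a_N$ be independent and uniform on $(0,1]$. A configuration $\sigma\in\{\pm1\}^N$ describes a partition with energy

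$$E(\sigma)=|X_\sigma|/\sqrt N,\qquad X_\sigma=\sum_i\sigma_ia_i. \tag{1}$$

We represent each partition by the configuration with $X_\sigma>0$ and call $X_\sigma$ its level. We study the levels just above $x=\alpha\sqrt N$, where $\alpha\ge0$ may depend on $N$. The spectrum ends near $\alpha=\sqrt N/2$.

The mean level spacing depends on the instance, but only through the leading bits of the weights. Put $\eta=N^{-3}$ and $b_i=\eta\lceil a_i/\eta\rceil$. Given $b$, the vector $a$ is uniform on the *cell* $Q=\prod_i(b_i-\eta,b_i]$. Let $\beta\geq0$ solve $\sum_ib_i\tanh\beta b_i=x$, and put

$$V=\sum_i\frac{b_i^2}{\cosh^2\beta b_i},\qquad \Lambda=\frac{e^{-\beta x}}{\sqrt{2\pi V}}\prod_i2\cosh\beta b_i. \tag{2}$$

If there is no solution, put $\Lambda=1$. This is the saddle point approximation to the number of levels per unit length. For fixed $\alpha$, the law of large numbers gives $\sqrt N\Lambda\sim\sqrt{6/\pi}\,2^{N-1}e^{-3\alpha^2/2}$, the scale used in [2].

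## 3. REM approach

Let $x+y_1<x+y_2<\cdots$ be the levels above $x$, and let $w_1,w_2,\dots$ be independent exponential variables of mean one. The local REM conjecture says that for fixed $\alpha$ and $\ell$,

$$\Lambda\,(y_1,\dots,y_\ell)\ \to\ (w_1,\,w_1+w_2,\,\dots,\,w_1+\dots+w_\ell) \tag{3}$$

in distribution, and that the corresponding configurations become uncorrelated.

For $\alpha=0$, (3) was predicted by Mertens [3] and proven by Borgs, Chayes and Pittel [4]. Borgs, Chayes, Mertens and Nair proved the conjecture for fixed $\alpha$ and a large class of weight distributions [5]. They also showed that with a deterministic scale it holds for $\alpha=o(N^{1/4})$ and fails for $\alpha\propto N^{1/4}$ [6]. Bovier and Kurkova gave a general criterion that covers many other systems [7].

Poisson limits are also known after a random dilution of the configurations [8]. Concetti and Franchini [9] obtain them at extensive energies with an instance dependent centring. All of these are limit theorems for a bounded number of levels.

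Two results from other fields are close to ours. Klartag [10] showed that a random lattice in $\mathbb R^n$, restricted to a set of volume $cn$ that is disjoint from its negative, is exponentially close to a Poisson process in total variation. Odlyzko [11] showed that the span of $k\le N-10N/\log N$ uniformly random configurations contains a further one, other than their negatives, with probability $4\binom k3(3/4)^N+O(0.7^N)$. Lemma 2 below is a robust version of his estimate, for configurations of prescribed energy.

Our use of inclusion and exclusion over independent tuples goes back to Schmidt [12]; compare [10] and [13, appendix A]. Ma and Tang [14] applied moments of growing order to subset sums modulo a prime.

## 4. Local random energy model

We compare the NPP with a REM built from the same instance. Take a *band* $J=(x,x+h]$ and let $S=\{\sigma:X_\sigma\in J\}$. Give each $\sigma\in S$ a new level $U_\sigma$, drawn independently and uniformly from $J$. Inside the band this removes all correlations between levels, and all relations between levels and configurations.

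A *window* is a Borel set $B\subset J$ with $\Lambda|B|\le L$. It may depend on $b$. The two models, seen through the window, are

$$\xi=\{(\sigma,X_\sigma):X_\sigma\in B\},\qquad \xi^*=\{(\sigma,U_\sigma):\sigma\in S,\ U_\sigma\in B\}. \tag{4}$$

Let $\Delta$ be the total variation distance between the laws of $(b,\xi)$ and $(b,\xi^*)$. The index of a configuration is part of the data, so $\Delta$ controls energies and configurations together.

**Theorem 1.** *For every $u<1/2$ and $\kappa>0$ there is $c>0$ such that, for large $N$, we have $\Delta\le e^{-cN}$ whenever $\alpha\le u\sqrt N$, $h\le e^{-\kappa N}$ and $L\le cN$.*

It is easy to guess where independence first fails. If $\tau=\sigma^1+\sigma^2-\sigma^3$ is again a configuration, then three levels in the window force a fourth one close by. At each site, six of the eight sign patterns allow this, and the window contains of order $L^3$ triples. Our main result says that nothing else matters.

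**Theorem 2.** *There are absolute constants $c,C>0$ with the following property. Let $N$ be large, $\alpha\le c\sqrt N$, $1\le L\le cN$, $h=2^{-N/2}$ and $B=J\cap(x,x+L/\Lambda]$. Then*

$$C^{-1}e^{-C\alpha^2}L^3\left(\tfrac34\right)^N\ \le\ \Delta\ \le\ C\,e^{C\alpha^2}L^3\left(\tfrac34\right)^N. \tag{5}$$

*The same bounds hold for the distance between the levels in $B$ and a Poisson process of random intensity $|S|/h$. The lower bound holds for every model whose levels are independent and continuously distributed given some random environment.*

Thus $\Delta\asymp L^3(3/4)^N$ for bounded $\alpha$, and $\Delta=(3/4)^{N+o(N)}$ for $\alpha=o(\sqrt N)$.

**Corollary.** *For every $u<1/2$ there is $c>0$ such that the following holds for large $N$, $\alpha\le u\sqrt N$ and $\ell\le cN$.*

*(a) The vector $(y_1,\dots,y_\ell)/y_{\ell+1}$ is within $e^{-cN}$ in total variation of the order statistics of $\ell$ independent uniform variables on $(0,1)$.*

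*(b) The two sides of (3) are within $O(N^{-1/2})$ in total variation.*

*(c) Let $M\to\infty$ with $\ln M=o(N)$, and let $G$ be the largest gap that follows a level in $(x,x+M/\Lambda]$. Then $\mathbb P(\Lambda G\le\ln M+s)\to\exp(-e^{-s})$ for each real $s$.*

The linear range of $\ell$ is optimal up to the constant. For $\ell>N$ the vectors in (a) and (b) are piecewise smooth functions of only $N$ weights. Their laws are then singular, and both distances equal one.

## 5. Density of states

Fix $\beta_0>0$ and $0<\delta\le1/20$. From now on $N$ is large, and the constants $c,C$ may change from line to line and depend on $\beta_0$ and $\delta$. Put

$$m=\lceil\delta N\rceil,\quad D=\lceil1/\delta\rceil,\quad T=N^{D+11},\quad K=\Big\lfloor\frac N{100(D+12)}\Big\rfloor,\quad H=\sum_{j\le3m}\binom Nj4^j.$$

The exponential growth rate of $H$ tends to zero with $\delta$. The band is exponentially narrow, so $h\le1/T$.

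Choose an absolute $c_0>0$ so small that $\mathbb P(\sum a_i^2<c_0N)\le2^{-N}$, which is possible by the formula for the volume of a ball. We consider cells with

$$\sum_ib_i^2\ge c_0N,\qquad\beta\le\beta_0. \tag{6}$$

The second condition holds with probability $1-e^{-cN}$ if $x\le uN$ and $\int_0^1s\tanh(\beta_0s)\,ds>u$, by Hoeffding's inequality. It follows from the first condition if $x\le c_0N\tanh\beta_0$, because $\tanh\beta_0b_i\ge b_i\tanh\beta_0$.

Under (6) we have $V\asymp N$. With $c_1=1/(2\cosh^2\beta_0)$, define

$$R(\Omega)=\int_1^\Omega\exp\Big(-c_1\sum_i\sin^2ta_i\Big)\,dt.$$

**Lemma 1.** *Assume (6), and let $a\in Q$, $0<\varepsilon\le1/N$ and $\Omega\ge1/\varepsilon$. The number of levels in $I=(x,x+\varepsilon]$ is*

$$\varepsilon\Lambda\Big[1+O\Big(\frac1N+\frac1{\varepsilon\Omega}+\sqrt N\,R(\Omega)\Big)\Big]. \tag{7}$$

*Proof.* Let $\mu_a(\sigma)\propto e^{\beta X_\sigma}$. Since $\|a-b\|_1\le N^{-2}$, the number in question is $\sqrt{2\pi V}\Lambda\,\mu_a(X\in I)\,(1+O(1/N))$. Under $\mu_a$, the variable $X$ has mean $x+O(N^{-2})$ and variance $V+O(N^{-2})$. Its characteristic function satisfies

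$$|\phi(t)|^2=\prod_i\Big(1-\frac{\sin^2ta_i}{\cosh^2\beta a_i}\Big).$$

Hence $\int_1^\Omega|\phi|\le R(\Omega)$, and $|\phi(t)|\le e^{-cNt^2}$ for $|t|\le1$. For $|t|\le N^{-2/5}$,

$$e^{-itx}\phi(t)=e^{-Vt^2/2}\big(1-i\kappa_3t^3/6+O(Nt^4+N^2t^6+N^{-2})\big),$$

where $\kappa_3=O(N)$ is the third cumulant. The cubic term is odd, so $\int_{-1}^1e^{-itx}\phi(t)\,dt=\sqrt{2\pi/V}\,(1+O(1/N))$.

Selberg's functions [15] satisfy $G^-\le\mathbf 1_I\le G^+$ and $\int|G^\pm-\mathbf 1_I|=2\pi/\Omega$, and their Fourier transforms vanish outside $[-\Omega,\Omega]$. These transforms are $O(\varepsilon)$ everywhere, and equal $\varepsilon e^{-itx}+O(1/\Omega+\varepsilon^2)$ for $|t|\le1$. Inserting them into $\mu_a(G^\pm(X))=\frac1{2\pi}\int\hat G^\pm\phi$ gives (7). ∎

For $t,r\ge1$, the mean of $e^{-rc_1\sin^2ta_1}$ is at most $\min(1-c,\,C/\sqrt r)$. Hölder's inequality therefore gives

$$\mathbb E\,R(\Omega)^r\le\Omega^r\min(1-c,\,C/\sqrt r)^N. \tag{8}$$

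Let $\mathcal A=\{\sqrt NR(T)\le1\}$. Taking $r=\sqrt N$ in (8) shows that $\mathbb P(\mathcal A^c)\le N^{-N/5}$.

We write $\mathbb P_Q$ for probability given the cell. A cell is *regular* if it satisfies (6) and $\mathbb P_Q(\mathcal A^c)\le N^{-N/10}$. By Markov's inequality, the last condition fails with probability at most $N^{-N/10}$.

Until the end of proposition 5 we work in one regular cell. Let $\mu(\sigma)\propto e^{\beta\sigma\cdot b}$. This is a product measure, and each spin takes each value with probability at least $\chi/2$, where $\chi=2/(1+e^{2\beta_0})$. The entropy of $\mu$ is $\ln(\sqrt{2\pi V}\Lambda)$, so

$$e^{cN}\le\Lambda\le C2^N/\sqrt N. \tag{9}$$

On $S_0=\{\sigma:|\sigma\cdot b-x|\le1\}$ we have $\mu(\sigma)\ge1/(C\sqrt N\Lambda)$, hence $|S_0|\le C\sqrt N\Lambda$.

Put $J_1=(x,x+1/T]$ and $S_1=\{\sigma:X_\sigma\in J_1\}\subset S_0$. On $\mathcal A$, lemma 1 gives

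$$|S_1|\le n:=C\Lambda/T,\qquad\mathbf 1_{S_1}\le NTn\,\mu. \tag{10}$$

## 6. Configurations and linear relations

We write $k\le K$ configurations as the rows of a matrix $\Sigma$. For $\lambda\in\mathbb R^k$, the vector $\lambda\Sigma$ is the corresponding combination of rows. Put $\gamma=N^{-7}$.

We need a quantitative form of linear independence. Call $\Sigma$ *$d$-spread* if, whenever $\|\lambda\|_\infty=1$, more than $d$ coordinates of $\lambda\Sigma$ exceed $\gamma$ in modulus. A set of configurations is *good* if it has at most $K$ elements and is $2m$-spread. The empty set is good, and so is every subset of a good set.

Next we classify the ways in which the span of $\Sigma$ can come close to another configuration.

- A *relation* is a pair $(\lambda,\rho)$ with $\rho\ge0$ and $\max(\|\lambda\|_\infty,\rho)=1$, such that $\big||(\lambda\Sigma)_i|-\rho\big|\le2\gamma$ for all but at most $3m$ sites $i$.
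- A relation is *standard* if $\|\lambda-\rho\nu\|_1\le1/10$ for some $\nu\in\{0,\pm1\}^k$ with one or three nonzero entries.
- A vector $\nu\in\{0,\pm1\}^k$ with three nonzero entries *closes* if $\nu\Sigma$ is a configuration. The three rows then form a *closed triple*. Together with $\nu\Sigma$ they form a *parallelogram*.
- The matrix $\Sigma$ is *exotic* if it has a nonstandard relation, or two closing vectors $\nu\ne\pm\nu'$.

Put $\theta=1-\frac38\chi^6$ and $\theta_0=1-\frac14\chi^3$. As $\beta_0\to0$, these tend to $5/8$ and $3/4$. The gap between the two values is what makes theorem 2 sharp.

**Lemma 2.** *On $\mathcal A$, at most $He^{o(N)}\theta^Nn^k$ matrices in $S_1^k$ are exotic, and at most $e^{o(N)}\theta_0^Nn^3$ matrices in $S_1^3$ are closed triples.*

*Proof.* We use the following consequence of (10). Select at most $s=\lceil\sqrt N\rceil$ rows. Suppose that an event has probability at most $p$ when these rows are drawn independently from $\mu$, whatever the other rows are. Then it holds for at most $(NT)^sp\,n^k=e^{o(N)}p\,n^k$ matrices in $S_1^k$.

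Under this sampling the sites are independent. At one site, each sign pattern of $r$ selected rows has at least $\chi^r$ times its uniform probability.

A closing vector forbids a quarter of the patterns of three rows, which gives the second claim. For two closing vectors $\nu\ne\pm\nu'$, the two forbidden sets overlap in a fraction at most $1/8$. They therefore forbid at least $3/8$ of the patterns of at most six rows. There are only polynomially many choices of $\nu$ and $\nu'$.

Now let $(\lambda,\rho)$ be a nonstandard relation. Label the rows so that $|\lambda_1|\ge|\lambda_2|\ge\cdots$, with $\lambda_j=0$ for $j>k$. If $|\lambda_2|<N^{-2}$, then $\rho=|\lambda_1|+O(1/N)$ and the relation is standard. So $|\lambda_2|\ge N^{-2}$, and three cases remain. The first two use the net argument familiar from random matrix theory [16].

*(i) At least $s$ entries have modulus $\ge N^{-6}$.* Round $\lambda$ and $\rho$ towards zero to multiples of $N^{-8}$. There are at most $N^{0.08N+o(N)}$ outcomes. At all but $3m$ sites, the rounded sum lies in one of two fixed intervals of length $N^{-6}$.

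The Kolmogorov–Rogozin inequality [17] states that a sum of independent variables lies in an interval of length $l$ with probability at most $C(\sum_j(1-q_j))^{-1/2}$. Here $q_j$ is the largest probability that the $j$th term gives to such an interval. Applied to $s$ rows with large entries, it gives probability at most $CN^{-1/4}$ per site. The total over all outcomes is at most

$$N^{0.08N+o(N)}\,2^N(CN^{-1/4})^{N-3m}\le N^{-N/10}.$$

*(ii) Fewer than $s$ entries have modulus $\ge N^{-6}$, and $|\lambda_4|\ge N^{-4}$.* Replace the entries below $N^{-6}$ by zero and round as before. Now there are $e^{o(N)}$ outcomes, and the two intervals have length $2N^{-5}$.

Select the first four rows. The patterns that hit one interval form an antichain, once the signs of the $\lambda_j$ are absorbed. By Erdős' theorem [18], two antichains contain at most $\binom42+\binom41=10$ of the 16 patterns. So at least $3/8$ of the patterns are forbidden at each site. The probability that at most $3m$ sites carry a forbidden pattern is at most $\binom N{3m}\theta^{N-3m}\le H\theta^N$.

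*(iii) $|\lambda_4|<N^{-4}$.* After absorbing signs, assume $\lambda_1,\lambda_2,\lambda_3\ge0$. The patterns of three rows form four antipodal pairs, on which the modulus of the sum is

$$z_1=\lambda_1+\lambda_2+\lambda_3,\quad z_2=\lambda_1+\lambda_2-\lambda_3,\quad z_3=\lambda_1-\lambda_2+\lambda_3,\quad z_4=|\lambda_1-\lambda_2-\lambda_3|.$$

Outside $3m$ sites, only pairs with $|z_j-\rho|\le N^{-3}$ can occur. Since $z_1$ exceeds $z_3$ and $z_4$ by at least $2N^{-2}$, three admissible pairs would have to be those of $z_2,z_3,z_4$. But

$$z_2-z_4=2\min(\lambda_2,\lambda_1-\lambda_3).$$

So $\lambda_1,\lambda_2,\lambda_3$ would all equal $\rho+O(N^{-3})$, and the relation would be standard. Hence half of the patterns of these rows are forbidden; for $k=2$ only two rows are involved. There are polynomially many choices of rows and forbidden patterns, and each has probability at most $H\theta^N$. ∎

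Exact coincidences among a few weights must be treated separately. For each nonzero $v\in\{0,\pm2,\pm4\}^N$ with at most $2m$ nonzero coordinates, let $F_v$ be the event that $v\cdot a$ lies within $4h$ of $\{-2x,0,2x,4x\}$. There are at most $H$ such events, and $\mathbb P_Q(F_v)\le16N^3h$.

Call a set of configurations *simple* if it contains a parallelogram $\Pi$ of four elements, and its subsets that are not good are exactly those containing $\Pi$. Call it *complex* if it is neither good nor simple.

**Lemma 3.** *A matrix that is not exotic is $3m$-spread. If $\omega\subset S$ is complex and no $F_v$ occurs, then every maximal good subset of $\omega$ is exotic or has $K$ elements.*

*Proof.* Let $\Sigma$ be nonexotic. A relation with $\rho=0$ cannot be standard. Therefore

$$\text{more than $3m$ coordinates of }\lambda\Sigma\text{ exceed }2\gamma\|\lambda\|_\infty\text{ in modulus, for all }\lambda\ne0. \tag{11}$$

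This proves the first claim.

Suppose now that $\Sigma$ is a maximal good subset of $\omega$ with fewer than $K$ elements, and let $\tau\in\omega\setminus\Sigma$. Then $\Sigma\cup\{\tau\}$ is not $2m$-spread. So there is a relation $(\lambda,\rho)$ with $|(\lambda\Sigma-\rho\tau)_i|\le\gamma$ outside $2m$ sites. It is standard, which forces $\rho\ge9/10$.

By integrality, $v=\tau-\nu\Sigma$ vanishes outside these $2m$ sites. All levels involved lie in $J$, so $v\ne0$ would imply $F_v$. Hence $\tau=\nu\Sigma$.

The vector $\nu$ cannot have a single nonzero entry, because $\tau\notin\Sigma$ and all levels are positive. So $\nu$ closes. It is unique up to sign, and $X_\tau>0$ fixes the sign. It follows that $\omega=\Sigma\cup\{\tau\}$, and that $\omega$ contains a parallelogram $\Pi\ni\tau$.

Remove any element of $\Pi$ from $\omega$. A combination of the remaining rows with largest coefficient $1$ in modulus equals $\lambda\Sigma$ for some $\lambda$ with $\|\lambda\|_\infty\ge1/2$. By (11), the remaining rows are good. Since $\Pi$ is linearly dependent, $\omega$ is simple, a contradiction. ∎

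## 7. Comparison with the REM

The heuristic argument of [2] is that the less significant bits of the weights decide the fine positions of the levels. We make this precise by moving $a$ inside its cell. For $\Sigma$ of rank $k$ and $F\subset Q$, let

$$p_\Sigma(y;F)=\frac{\operatorname{vol}_{N-k}\{a\in F:\Sigma a=y\}}{\eta^N\sqrt{\det\Sigma\Sigma^{\mathsf T}}}.$$

This is the density of $\Sigma a$ on the event $F$. We write $p_\Sigma(y)=p_\Sigma(y;Q)$ and $\|\Sigma\|_F=\sup_{y\in J^k}p_\Sigma(y;F)$.

Translation invariance of volume gives

$$p_\Sigma(y;F)=p_\Sigma(y+\Sigma v;F+v)\qquad\text{if }F,\,F+v\subset Q. \tag{12}$$

Suppose that $\Sigma$ is $d$-spread and that $I$ is a set of at most $d$ sites. Then $\max_{i\notin I}|(\lambda\Sigma)_i|\ge\gamma\|\lambda\|_\infty$ for all $\lambda$. By duality, for each $z\in\mathbb R^k$ there is $v$ with

$$\Sigma v=z,\qquad v|_I=0,\qquad\|v\|_\infty\le\|z\|_1/\gamma\le N^8\|z\|_\infty. \tag{13}$$

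**Lemma 4.** *Let $F$ depend on at most $d$ weights, and let $\mathcal F$ be a family of $(d+m)$-spread matrices with $k\le K$ rows. Then*

$$\sum_{\Sigma\in\mathcal F}\|\Sigma\|_F\le H(C\Lambda)^k\big(\psi\,\mathbb P_Q(F)+N^{-N/20}\big) \tag{14}$$

*with $\psi=1$. One may take $\psi=He^{o(N)}\theta^N$ if all members of $\mathcal F$ are exotic, and $\psi=e^{o(N)}\theta_0^N$ if all are closed triples.*

*Proof.* Let $y,y'\in J_1^k$. Split $F$ according to the set $I$ of sites at which $a_i$ is within $\eta N^{-D}$ of an endpoint of its interval.

If $|I|<m$, use (13) with $z=y'-y$, keeping fixed the sites in $I$ and those on which $F$ depends. Since $N^8/T=\eta N^{-D}$, the translated piece stays in $F$. By (12), it contributes at most $p_\Sigma(y';F)$. There are at most $H$ such pieces.

Otherwise some $m$ weights are near their endpoints. The other columns of $\Sigma$ contain a nonsingular $k\times k$ submatrix, whose determinant is a nonzero integer. Given all weights outside this submatrix, the density of $\Sigma a$ is therefore at most $\eta^{-k}$. These pieces contribute at most $2^N\eta^{-k}(2N^{-D})^m$ in total.

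Averaging over $y'$ gives

$$\|\Sigma\|_F\le HT^k\,\mathbb P_Q(F,\ \Sigma\in S_1^k)+N^{3k}4^NN^{-N}.$$

The left side vanishes unless $\Sigma\in S_0^k$, so we sum over these matrices only. By (10), lemma 2 and regularity,

$$\sum_{\Sigma\in\mathcal F}\mathbb P_Q(F,\ \Sigma\in S_1^k)\le\psi\,n^k\,\mathbb P_Q(F)+|S_0|^kN^{-N/10}.$$

Finally, $Tn=C\Lambda$ and $(T|S_0|)^k\le\Lambda^kN^{N/100}$, by the choice of $K$. This proves (14). ∎

It follows that the joint densities of good sets are almost constant on the band. Let $F_i$ be the event that $a_i$ is within $N^8h$ of an endpoint of its interval. For $y,y'\in J^k$, (12) and (13) give

$$p_\Sigma(y')\ge p_\Sigma(y)-\sum_ip_\Sigma(y;F_i).$$

Since $\mathbb P_Q(F_i)\le2N^{11}h$, lemma 4 yields

$$\sum_{\Sigma\text{ good}}\ \sup_{y,y'\in J^k}|p_\Sigma(y)-p_\Sigma(y')|\le NH(C\Lambda)^k\big(2N^{11}h+N^{-N/20}\big). \tag{15}$$

We apply the words good, simple and complex to subsets of $\xi$ and $\xi^*$ through their configurations. Let $\Gamma_Q$ be the expected number of good closed triples in $\xi$, plus that in $\xi^*$. Let $\Phi(\omega)=\sum3^{|\omega'|}$, where the sum runs over the maximal good subsets $\omega'$ of $\omega$.

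**Proposition 5.** *In a regular cell, the total variation distance between $\xi$ and $\xi^*$ is at most $8\Gamma_Q+5\mathcal E$, where*

$$\mathcal E=e^{CL+o(N)}H^2(\theta^N+h). \tag{16}$$

*Moreover, $\mathbb E_Q[\Phi(\omega);\ \omega\text{ complex}]\le\mathcal E$ for both $\omega=\xi$ and $\omega=\xi^*$.*

*Proof.* In either model, the probability that $F$ occurs and all rows of a good $\Sigma$ appear in the window is at most $|B|^k\|\Sigma\|_F$. For $\xi^*$ this holds because the probability equals $(|B|/h)^k\,\mathbb P_Q(F,\ \Sigma a\in J^k)$.

By lemma 3, a maximal good subset of a complex $\omega$ falls into one of three classes. It has $K$ elements, or it is exotic, or it is $3m$-spread and some $F_v$ occurs. By lemma 4, their contributions to the mean of $\Phi$ are at most

$$2H\frac{(3CL)^K}{K!},\qquad e^{3CL}H\big(He^{o(N)}\theta^N+N^{-N/20}\big),\qquad e^{3CL}H^2\big(16N^3h+N^{-N/20}\big).$$

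Choose a constant $A$ with $AK\ge N$. Then $(3CL)^K/K!\le e^{-N}\exp(3Ce^AL)$. This proves the second claim.

Now let $0\le f\le1$ be a measurable function of a finite point set. Define

$$\hat f(\omega)=\sum_{\omega'\subset\omega}(-1)^{|\omega\setminus\omega'|}f(\omega'),\qquad f_{\rm g}(\omega)=\sum_{\omega'\subset\omega,\ \omega'\text{ good}}\hat f(\omega').$$

Then $|\hat f(\omega)|\le2^{|\omega|}$, and $f(\omega)=\sum_{\omega'\subset\omega}\hat f(\omega')$ by Möbius inversion. We have

$$\mathbb E_Qf_{\rm g}(\xi)=\sum_{k\le K}\frac1{k!}\sum_{\Sigma\text{ good}}\int_{B^k}\hat f(\Sigma,y)\,p_\Sigma(y)\,dy.$$

The same formula holds for $\xi^*$, with $p_\Sigma$ replaced by its average over $J^k$. By (15), the two expectations differ by at most $\mathcal E$.

It remains to compare $f$ with $f_{\rm g}$. They agree on good sets. If $\omega$ is simple, with parallelogram $\Pi$, then

$$f(\omega)-f_{\rm g}(\omega)=\sum_{\Pi\subset\omega'\subset\omega}\hat f(\omega')=\sum_{\Pi'\subset\Pi}(-1)^{|\Pi\setminus\Pi'|}f\big((\omega\setminus\Pi)\cup\Pi'\big).$$

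This is at most $8$ in modulus, however large $\omega$ is, and such an $\omega$ contains a good closed triple.

If $\omega$ is complex, every good subset lies in a maximal one, so

$$|f(\omega)-f_{\rm g}(\omega)|\le1+\sum_{\omega'\subset\omega,\ \omega'\text{ good}}2^{|\omega'|}\le2\Phi(\omega).$$

Taking expectations in both models proves the first claim. ∎

*Proof of theorem 1.* Choose $\beta_0$ with $\int_0^1s\tanh(\beta_0s)\,ds>u$. Irregular cells then have exponentially small probability. In regular cells, lemma 4 gives $\Gamma_Q\le L^3He^{o(N)}\theta_0^N$. Choose $\delta$ so small that $H^2(\theta^N+\theta_0^N+e^{-\kappa N})$ decays exponentially, and then choose $c$ small enough. Since $\Delta$ is the average over cells of the conditional distance, proposition 5 proves the theorem. ∎

## 8. Parallelograms

We now prove theorem 2. Choose $\beta_0\le1$ so small that $\theta\le0.7$, and $\delta$ so small that $H^2\le e^{N/200}$. All constants are now absolute. If the constant $c$ of the theorem is small enough, then $\mathcal E\le0.73^N$, and irregular cells have probability at most $2^{1-N}$.

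In a regular cell, $x\ge c_0N\tanh\beta$, so $\beta x\le C\alpha^2$. Together with (2) and (9), this gives

$$(x,x+W_-]\subset B\subset(x,x+W_+]\subset J,\qquad W_-=\frac{L\sqrt N}{C\,2^N},\qquad W_+=\frac{Ce^{C\alpha^2}L\sqrt N}{2^N}. \tag{17}$$

The outer and inner intervals are deterministic, so we can average over all weights when counting triples in them.

Let $\tau=\nu_1\sigma^1+\nu_2\sigma^2+\nu_3\sigma^3$ be a configuration. At each site, exactly one of the three terms disagrees with $\tau$. Let $I_j$ be the set of sites where it is the $j$th term. A closed triple is thus specified by the signs $\nu_j$ and one of the $6^N$ choices of $(\tau,I_1,I_2,I_3)$. If the triple is good, all three blocks are nonempty.

With $Y_j=\sum_{i\in I_j}\tau_ia_i$, we have

$$X_\tau=Y_1+Y_2+Y_3,\qquad\nu_jX_{\sigma^j}=X_\tau-2Y_j. \tag{18}$$

Take $\tau$ uniformly at random. The $Y_j$ are then independent, and $Y_j$ has the density $g_r$ of a sum of $r=|I_j|$ uniform variables on $[-1,1]$. These densities satisfy

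$$g_r(y)\le C/\sqrt r\quad\text{for all }y,\qquad g_r(y)\ge ce^{-Cy^2/r}/\sqrt r\quad\text{for }|y|\le r/2. \tag{19}$$

Indeed, a log-concave density with variance $s^2$ is at most $1/s$ everywhere, and at least $1/(8s)$ at its mean [19, lemma 5.5]. For the lower bound in (19), apply this to the exponential tilt of $g_r$ with mean $y$. The tilt costs a factor $e^{-O(y^2/r)}$.

*Upper bound.* The map from $(Y_1,Y_2,Y_3)$ to the three levels has determinant $\pm4$. So the joint density of these levels, averaged over $\tau$, is at most $C(|I_1||I_2||I_3|)^{-1/2}$. In either model, the triple appears in $(x,x+W_+]$ with probability at most $W_+^3$ times this bound.

Only an exponentially small fraction of the partitions has a block with fewer than $N/4$ sites. Hence

$$\mathbb E[\Gamma_Q;\ Q\text{ regular}]\le C\,6^NN^{-3/2}W_+^3\le Ce^{C\alpha^2}L^3(3/4)^N.$$

Proposition 5 gives the upper bound in (5).

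A binomial variable with success probability $p$ is within $p$ in total variation of a Poisson variable with the same mean [20]. So, given $a$, the levels of $\xi^*$ are within $|B|/h$ of a Poisson process of intensity $|S|/h$. In regular cells this additional error is at most $W_+2^{N/2}$, which is absorbed in (5).

*Lower bound.* Take $\nu=(1,1,-1)$. By (18), the four levels of the parallelogram are $Y_3\pm Y_1\pm Y_2$. Let $Z$ count the choices of $(\tau,I_1,I_2,I_3)$, with all blocks of size at least $N/4$, for which all four levels lie in $(x,x+W_-]$.

This happens if $|Y_1|,|Y_2|<W_-/8$ and $|Y_3-x-W_-/2|<W_-/4$. By (19),

$$\mathbb EZ\ge c\,6^NN^{-3/2}e^{-C\alpha^2}W_-^3\ge ce^{-C\alpha^2}L^3(3/4)^N. \tag{20}$$

In every cell, a nonsingular $3\times3$ submatrix gives $\mathbb E_QZ\le6^N(W_-/\eta)^3$. Irregular cells therefore contribute at most $N^C(3/8)^N$ to $\mathbb EZ$.

Each triple counted by $Z$ is good. To see this, note that the modulus of $\lambda\Sigma$ is constant on each block, and is at least $\|\lambda\|_\infty$ on one of them.

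In a regular cell it follows that $Z\le6\Phi(\xi)$. Moreover, $Z=0$ if $\xi$ is good, and $Z\le24$ if $\xi$ is simple. By proposition 5,

$$\mathbb E_QZ\le24\,\mathbb P_Q(Z>0)+6\mathcal E.$$

For $\alpha\le c\sqrt N$ with $c$ small, $\mathcal E$ is negligible compared with (20). So with probability at least $ce^{-C\alpha^2}L^3(3/4)^N$, the window contains four distinct levels with

$$X_{\sigma^1}+X_{\sigma^2}=X_{\sigma^3}+X_\tau.$$

This event has probability zero for conditionally independent, continuously distributed levels. In particular, it has probability zero for $\xi^*$ and for a mixed Poisson process. This proves all the lower bounds. ∎

## 9. Level spacings

We finally prove the corollary. Choose $\beta_0$ as for theorem 1, and put $h=e^{-\kappa N}$ with $\kappa$ small. Apply lemma 1 with $\varepsilon=h$ and $\Omega=N/h$, and use (8) with $r=1$ together with (9). Outside an event of probability $e^{-cN}$, we obtain

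$$|S|/h=\Lambda\,(1+O(1/N)),\qquad h\Lambda\ge e^{cN}. \tag{21}$$

By theorem 1 and the binomial estimate of section 8, the levels in any window with $L\le cN$ are within $e^{-cN}$ of a Poisson process of intensity $|S|/h$.

For (a) and (b), take the window $(x,x+L/\Lambda]$ with $L=cN$, and let $\ell+1\le L/2$. The Poisson process has at least $\ell+1$ points there, except with exponentially small probability. The ratios of its first points are uniform order statistics, whatever its intensity. This gives (a). Poisson variables with means $L$ and $L(1+O(1/N))$ are at distance $O(\sqrt L/N)$, which gives (b).

For (c), measure the levels from $x$ in units of $1/\Lambda$, and take $M$ to be an integer. Let $\zeta_j$ indicate that a level in $(j,j+1]$ is followed by a gap longer than $d=\ln M+s$. For fixed $r$, the $r$th factorial moment of $\sum_{0\le j<M}\zeta_j$ is a sum of at most $M^r$ probabilities. Each of them involves a window with $L\le r(d+1)=o(N)$. Since $M^re^{-cN}\to0$, we may evaluate them for a Poisson process of intensity $\varrho=1+O(1/N)$.

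For that process, $\mathbb E\,\zeta_{j_1}\cdots\zeta_{j_r}\le(\varrho e^{-\varrho d})^r$ for distinct indices, because the gaps are disjoint. Equality holds when the indices are more than $d+1$ apart. So the factorial moments converge to $e^{-rs}$, and the sum converges to a Poisson variable of mean $e^{-s}$. The event $\Lambda G\le d$ says that this sum is zero, which proves (c). ∎

## 10. Conclusions and outlook

Our first result is the exact order of the error in the local REM picture. At bounded energy it is $L^3(3/4)^N$, for energies and configurations together. Once the fluctuating density of states is taken into account, no corrections in powers of $1/N$ remain. The leading correction comes from a single parallelogram.

Our second result is that the picture stays exponentially accurate for $cN$ levels at every energy density inside the spectrum. This is consistent with the breakdown at $\alpha\propto N^{1/4}$ found in [6], which concerns a deterministic scale.

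We have treated only the uniform weights of the original conjecture, and we have not optimised $c$. The exact exponent at extensive energies remains open. So does the corresponding problem for more than two subsets, where partitions can share a subset and other relations may dominate.

## References

[1] B. Derrida, Phys. Rev. B **24** (1981) 2613.

[2] H. Bauke, S. Franz and S. Mertens, *Number partitioning as random energy model*, arXiv:cond-mat/0402010.

[3] S. Mertens, Phys. Rev. Lett. **84** (2000) 1347.

[4] C. Borgs, J. Chayes and B. Pittel, Random Struct. Alg. **19** (2001) 247.

[5] C. Borgs, J. Chayes, S. Mertens and C. Nair, *Proof of the local REM conjecture for number partitioning I*, arXiv:cond-mat/0501760.

[6] C. Borgs, J. Chayes, S. Mertens and C. Nair, *Proof of the local REM conjecture for number partitioning II*, arXiv:cond-mat/0508600.

[7] A. Bovier and I. Kurkova, *Local energy statistics in disordered systems: a proof of the local REM conjecture*, arXiv:cond-mat/0504366.

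[8] G. Ben Arous, V. Gayrard and A. Kuptsov, *A new REM conjecture*, arXiv:math/0612373.

[9] F. Concetti and S. Franchini, *REM universality for linear random energy*, arXiv:2604.06122.

[10] B. Klartag, *Poisson approximation of random lattices*, arXiv:2605.10479.

[11] A. M. Odlyzko, J. Combin. Theory A **47** (1988) 124.

[12] W. M. Schmidt, Acta Math. **102** (1959) 159.

[13] A. Mehra, *Extremal geometry of Narain lattices*, arXiv:2612.03720.

[14] J. Ma and Q. Tang, *An Erdős problem on random subset sums in finite abelian groups*, arXiv:2602.05768.

[15] J. D. Vaaler, Bull. Amer. Math. Soc. **12** (1985) 183.

[16] M. Rudelson and R. Vershynin, Adv. Math. **218** (2008) 600.

[17] B. A. Rogozin, Theory Probab. Appl. **6** (1961) 94.

[18] P. Erdős, Bull. Amer. Math. Soc. **51** (1945) 898.

[19] L. Lovász and S. Vempala, Random Struct. Alg. **30** (2007) 307.

[20] A. D. Barbour and P. Hall, Math. Proc. Cambridge Philos. Soc. **95** (1984) 473.
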